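\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\makeatletter
\@addtoreset{equation}{section}
\makeatother

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\E{{\mathbb E}\,}
\renewcommand\P{{\mathbb P}\,}
\newcommand\e{{\rm e}}
\newcommand\ind{{\rm 1\kern-.30em I}}

\begin{document}

\title{On the size of sets of uniform convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textit{We show that a set of uniform convergence can have more than $\exp\big((\log N)^{1/3-o(1)}\big)$ elements in $[1,N]$, for all large $N$. Such sets therefore obey no mesh condition of the form $(\log N)^k$, and need not be $p$-Rider for any $p<2$. The same construction gives, for every $p\in\,]1,2[$, a uniformly distributed set of uniform convergence which is exactly $p$-Rider, although independent selectors fail to do so for $p>\frac43$. In a last part, using the polynomial Freiman--Ruzsa theorem, we prove that sets of uniform convergence for the Walsh system never have polynomial growth.}
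\end{abstract}

\vspace{2mm}
\noindent \textbf{MSC :} \textit{primary : 43 A 46 ; secondary : 42 A 55 ; 42 A 61 ; 42 C 10}

\section{Introduction}

The partial sums $S_Nf=\sum_{|\lambda|\le N}\hat f(\lambda)e_\lambda$ of a continuous function $f$ on $\T=\R/\Z$ need not converge uniformly; here $e_\lambda(x)=\e^{2\pi i\lambda x}$. They do converge if the spectrum of $f$ is lacunary, and it is an old problem to find how much lacunarity is really needed. Let ${\mathscr C}_\Lambda$ and ${\mathscr P}_\Lambda$ be the spaces of continuous functions and of trigonometric polynomials with spectrum in $\Lambda\subseteq\N$, and let $U(\Lambda)$ be the best constant in
\begin{displaymath}
\|S_Nf\|_\infty\le U(\Lambda)\,\|f\|_\infty\,,\qquad f\in{\mathscr P}_\Lambda,\ N\ge0 .
\end{displaymath}
The set $\Lambda$ is called:\\
- a \emph{set of uniform convergence} ($UC$-set) if $U(\Lambda)<\infty$, that is, if every $f\in{\mathscr C}_\Lambda$ is the uniform sum of its Fourier series;\\
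- a \emph{$p$-Rider set} ($1\le p<2$) if $\|\hat f\|_p\le C\,\E\|\sum\pm\hat f(\lambda)e_\lambda\|_\infty$ on ${\mathscr P}_\Lambda$, the signs being random; every $p$-Sidon set is of this kind;\\
- a \emph{$\Lambda(q)$-set} ($q>2$) if $\|f\|_q\le C\|f\|_2$ on ${\mathscr P}_\Lambda$;\\
- \emph{uniformly distributed} if the mean of $e_\lambda(x)$ over $\lambda\in\Lambda\cap[1,N]$ tends to $0$ for every $x\ne0$. Then $\Lambda$ is dense in the Bohr group, ${\mathscr C}_\Lambda$ contains $c_0$, and $\Lambda$ is not a Rosenthal set (see \cite{LP}, \cite{LQR1}).
\medskip

A $p$-Rider set satisfies the \emph{mesh condition} (\cite{Ro}; \cite{LQR1}, Proposition~1.6):
\begin{equation}\label{mesh}
|\Lambda\cap[1,N]|\le C(\log N)^{p/(2-p)} .
\end{equation}
All the $UC$-sets that we know of in the literature are as small as that, for some $p$. The densest ones are sums of $k$ Hadamard sets, with about $(\log N)^k$ elements up to $N$ (see \cite{Pe}, \cite{Tr}). The natural larger candidates fail: the squares and the other polynomial sequences (\cite{Os}, \cite{AO}), and the primes (\cite{FP}).

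Random sets fail too. Kashin and Tzafriri \cite{KT} proved that a random subset of $[1,N]$ with $n$ elements has a $UC$-constant at least of order $\log(2+n/\log N)$. Li, Queff\'elec and Rodr{\'\i}guez-Piazza used selectors to build uniformly distributed $UC$-sets which are exactly $p$-Rider for $p<4/3$ (\cite{LQR1}). In \cite{LQR2} they deduced from \cite{KT} that their sets are almost surely not $UC$ when $p>4/3$, and saw in this a sign that $p$-Rider sets change their nature at $4/3$. Two questions remain:\par
1) Must a $UC$-set satisfy a mesh condition $|\Lambda\cap[1,N]|\le C(\log N)^k$?\par
2) For $p>4/3$, can a uniformly distributed set which is exactly $p$-Rider be a $UC$-set?
\medskip

We answer the first question negatively, and the second one affirmatively.

\begin{Theo}\label{A}
There is a $UC$-set $\Lambda\subseteq\N$ such that, for some $c>0$ and all large $N$:
\begin{equation}\label{big}
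|\Lambda\cap[1,N]|\ge\exp\Big(c\Big(\frac{\log N}{\log\log N}\Big)^{1/3}\Big).
\end{equation}
In particular, $\Lambda$ is neither $p$-Rider nor $p$-Sidon for any $p<2$. It can moreover be taken uniformly distributed, and $\Lambda(q)$ for all $q<\infty$.
\end{Theo}

\begin{Theo}\label{B}
For every $p\in\,]1,2[$, there is a set $\Lambda\subseteq\N$ with the following properties:\par
a) $\Lambda$ is $p$-Rider, but $q$-Rider for no $q<p$;\par
b) $\Lambda$ is $\Lambda(q)$ for all $q<\infty$;\par
c) $\Lambda$ is uniformly distributed;\par
d) $\Lambda$ is a $UC$-set.
\end{Theo}

The idea is that uniform convergence can be forced by a congruence: \emph{any} increasing sequence of $n$ integers lying in suitable residue classes has a $UC$-constant at most $\sqrt2$, and the modulus can be as small as $\exp((\log n)^{3+o(1)})$. The classes come from a known fact of approximation theory: the $n\times n$ triangular matrix of zeros and ones is close, entry by entry, to a matrix of rank $O((\log n)^3)$ (see \cite{ALSV}, \cite{KMR}).

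We could not decide whether a $UC$-set of integers can have $N^\varepsilon$ elements in $[1,N]$. We can settle the same question for the Walsh system, in Paley's order, where $UC$-sets are defined in the same way.

\begin{Theo}\label{C}
a) If $\Lambda$ is a $UC$-set for the Walsh system, there are constants $c,C>0$ such that, for all large $N$:
\begin{displaymath}
|\Lambda\cap[1,N]|\le N^{C/(\log\log N)^c}.
\end{displaymath}
b) There is a $UC$-set for the Walsh system with $|\Lambda\cap[1,N]|\ge\exp\big(c(\log N)^{1/7}\big)$ for all large $N$.
\end{Theo}

The paper has four more sections. In Section~2, we construct the residue classes. Theorem~\ref{A} is proved in Section~3, Theorem~\ref{B} in Section~4, and Theorem~\ref{C} in Section~5.

\section{Uniform convergence forced by a congruence}

The aim of this section is the following finite result.

\begin{Theo}\label{congruence}
There is a numerical constant $C_0$ with the following property. For every $n\ge16$, there are a positive integer
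\begin{displaymath}
Q\le\exp\big(C_0(\log n)^3\log\log n\big)
\end{displaymath}
and integers $c_1,\ldots,c_n$ such that $U(\{\lambda_1,\ldots,\lambda_n\})\le\sqrt2$ whenever the positive integers $\lambda_1<\cdots<\lambda_n$ satisfy
\begin{equation}\label{cong}
\lambda_k\equiv100R\,c_k+r_k\pmod{100RQ},\qquad 0\le r_k\le R,
\end{equation}
for some integer $R\ge1$.
\end{Theo}

The terms $r_k$ will leave us room for a random choice. The proof needs two lemmas. The first is a variant of the usual argument showing that Kronecker sets are Sidon. We write $|y|_\T$ for the distance from $y$ to $\Z$.

\begin{Lem}\label{cut}
Let $\lambda_1<\cdots<\lambda_n$ be positive integers. Assume that, for each $t\le n$, there is a point $\xi_t\in\T$ such that:
\begin{equation}\label{margin}
\big|\lambda_k\xi_t-\tfrac12\ind_{(k>t)}\big|_\T\le\tfrac18\,,\qquad 1\le k\le n.
\end{equation}
Then $U(\{\lambda_1,\ldots,\lambda_n\})\le\sqrt2$.
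\end{Lem}

\noindent\textbf{Proof.}
The function $\Phi=4\,\ind_{[-1/4,1/4]}*\ind_{[-1/8,1/8]}$ on $\T$ equals $1$ on $[-1/8,1/8]$ and vanishes on $[3/8,5/8]$. By the Cauchy--Schwarz inequality, $\sum_j|\hat\Phi(j)|\le4\sqrt{1/2}\sqrt{1/4}=\sqrt2$. By (\ref{margin}), we have $\Phi(\lambda_k\xi_t)=\ind_{(k\le t)}$. Hence, for $f=\sum_ka_ke_{\lambda_k}$:
\begin{equation}
\sum_{k\le t}a_ke_{\lambda_k}(x)=\sum_{j\in\Z}\hat\Phi(j)\,f(x+j\xi_t).\tag*{$\square$}
\end{equation}
\medskip

We shall index $2^L$ objects by the words $k\in\{0,1\}^L$, in lexicographic order, and write $k|j$ for the prefix of $k$ of length $j$. For a word $t$, set:
\begin{displaymath}
{\mathscr R}(t)=\{t_1\cdots t_{j-1}1\,;\ 1\le j\le L,\ t_j=0\}.
\end{displaymath}
Then $k$ has exactly one prefix in ${\mathscr R}(t)$ if $k>t$, and none if $k\le t$.

The second lemma is the approximation of the triangular matrix quoted above. It combines this dyadic decomposition with a random projection. We include the proof, since we need integer vectors with small coordinates.

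\begin{Lem}\label{rank}
Let $L\ge1$ and $D=20000\,L^3$. There are vectors $u_k,w_t\in\Z^D$, for $k,t\in\{0,1\}^L$, with all coordinates in $[-L,L]$, such that:
\begin{equation}\label{approx}
\Big|\frac1D\langle u_k,w_t\rangle-\ind_{(k>t)}\Big|\le\frac1{10}\,,\qquad\forall\,k,t.
\end{equation}
\end{Lem}

\noindent\textbf{Proof.}
To each non-empty word $\sigma$ of length at most $L$, attach a uniformly random vector $v_\sigma\in\{-1,1\}^D$, independently of the others. Set:
\begin{displaymath}
u_k=\sum_{j=1}^Lv_{k|j}\,,\qquad w_t=\sum_{\sigma\in{\mathscr R}(t)}v_\sigma\,.
\end{displaymath}
Fix $k$ and $t$. Then $\langle u_k,w_t\rangle$ is a sum of $D$ independent copies of a product $XY$, where each of $X$, $Y$ is a sum of at most $L$ independent signs, and $\E XY=\ind_{(k>t)}$.

Comparison with a gaussian variable gives $\E\e^{X^2/4L}\le\sqrt2$, and the same for $Y$. Since $|XY|\le(X^2+Y^2)/2$, we get $\E\e^{|XY|/4L}\le\sqrt2$. So the centered variable $Z=XY-\E XY$ satisfies $\E\e^{|Z|/4L}\le\sqrt2\,\e^{1/4}\le2$. Expanding the exponential, we obtain:
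\begin{displaymath}
\E\e^{\theta Z}\le1+(4L\theta)^2\le\e^{16L^2\theta^2},\qquad|\theta|\le1/4L.
\end{displaymath}
With $\theta=\pm1/(320L^2)$, Markov's inequality shows that (\ref{approx}) fails for the pair $(k,t)$ with probability at most $2\exp(-D/6400L^2)\le2\e^{-3L}$. There are $4^L$ pairs, and $2\cdot4^L\e^{-3L}<1$. \hfill$\square$
\medskip

\noindent\textbf{Proof of Theorem \ref{congruence}.}
Apply Lemma~\ref{rank} with $L=\lceil\log_2n\rceil$, and keep the first $n$ words. Set:
\begin{displaymath}
B=40LD,\qquad Q=B^D,\qquad c_k=\sum_{i=1}^Du_{k,i}\,B^{i-1}.
\end{displaymath}
Then $\log Q=D\log B\le C_0(\log n)^3\log\log n$.

Fix $t$. Choose $a_i\in\{0,\ldots,B-1\}$ with $|a_i/B-w_{t,i}/2D|_\T\le1/B$, and let $y=\sum_{i=1}^Da_iB^{-i}\in[0,1[$. Modulo $1$, the number $B^{i-1}y$ is within $1/B$ of $a_i/B$, hence within $2/B$ of $w_{t,i}/2D$. Therefore:
\begin{displaymath}
\Big|c_ky-\frac{\langle u_k,w_t\rangle}{2D}\Big|_\T\le\frac{2LD}B=\frac1{20}\,\cdot
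\end{displaymath}
Take $\xi_t=y/100R$. Since $Qy$ is an integer, (\ref{cong}) gives $|\lambda_k\xi_t-c_ky|_\T\le1/100$. Together with (\ref{approx}), this yields:
\begin{displaymath}
\big|\lambda_k\xi_t-\tfrac12\ind_{(k>t)}\big|_\T\le\frac1{100}+\frac1{20}+\frac1{20}<\frac18\,,
\end{displaymath}
and Lemma~\ref{cut} applies. \hfill$\square$
\medskip

\noindent\textbf{Remark.} Taking $R=1$, we see that \emph{any} $n$ positive integers with gaps larger than $100Q$ can be moved, each by less than $100Q$, onto a set with $UC$-constant at most $\sqrt2$. This applies in particular to the random sets of \cite{KT}, as long as $n\le\exp((\log N)^{1/3-\varepsilon})$ and $N$ is large.

\section{Construction of large $UC$-sets}

Let $N_m=4^{100^m}$ and $R_m=N_m^{1/2}$. Fix $c_1^*>0$ with $C_0(c_1^*)^3\le1/4$, and let $(n_m)$ be any sequence of integers such that:
\begin{equation}\label{size}
\frac{n_m}{\log N_m}\to\infty\,,\qquad
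n_m\le\exp\Big(c_1^*\Big(\frac{\log N_m}{\log\log N_m}\Big)^{1/3}\Big)\quad\text{for large }m.
\end{equation}
Throughout, $m$ is large. Note that $n_m=N_m^{o(1)}$.

Theorem~\ref{congruence}, applied with $n=n_m$, gives an integer $Q_m\le N_m^{1/4}$ and integers $c_{m,k}$. The modulus $M_m=100R_mQ_m$ is at most $100N_m^{3/4}$, so that $(2n_m+2)M_m\le N_m$. For $1\le k\le n_m$, let $b_{m,k}$ be the integer defined by:
\begin{displaymath}
b_{m,k}\equiv100R_mc_{m,k}\pmod{M_m},\qquad 0\le b_{m,k}-(N_m+2kM_m)<M_m .
\end{displaymath}
Let the $r_{m,k}$ be independent random variables, with $r_{m,k}$ uniform on $\{1,\ldots,R_m\}$. We set:
\begin{equation}\label{defL}
\lambda_{m,k}=b_{m,k}+r_{m,k}\,,\qquad\Lambda_m=\{\lambda_{m,k}\,;\ 1\le k\le n_m\},\qquad\Lambda=\bigcup_{m\ge m_0}\Lambda_m .
\end{equation}
Whatever the $r_{m,k}$ are, $\lambda_{m,k}$ increases with $k$, we have $\Lambda_m\subseteq\,]N_m,2N_m]$, and $U(\Lambda_m)\le\sqrt2$.

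\begin{Theo}\label{general}
The set $\Lambda$ defined by (\ref{defL}) is always a $UC$-set. Almost surely, it is uniformly distributed and $\Lambda(q)$ for all $q<\infty$.
\end{Theo}

\noindent\textbf{Proof.}
\emph{Uniform convergence.} Let $V_m$ be the de la Vall\'ee Poussin kernel such that $\hat V_m=1$ on $[-2N_m,2N_m]$, $\hat V_m=0$ outside $[-4N_m,4N_m]$, and $\|V_m\|_1\le3$. If $f\in{\mathscr P}_\Lambda$, its part with spectrum in $\Lambda_m$ is $f_m=(V_m-V_{m-1})*f$. For $N_m<N\le N_{m+1}$, we have $S_Nf=V_{m-1}*f+S_Nf_m$. Hence $U(\Lambda)\le3+6\sqrt2$.
\smallskip

\emph{The $\Lambda(q)$ property.} Fix an integer $h\ge2$. Two given distinct multisets of $h$ indices give the same sum of $\lambda_{m,k}$'s with probability at most $1/R_m$. Since $\sum_mn_m^{2h}/R_m<\infty$, the Borel--Cantelli Lemma shows that, almost surely, no such coincidence occurs for large $m$. For those $m$, we have $\|f_m\|_{2h}^{2h}\le h!\,\|f_m\|_2^{2h}$. The other blocks are finite in number. So the Littlewood--Paley inequality (\cite{Zy}, Chapter~XV) gives:
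\begin{displaymath}
\|f\|_{2h}\le C_h\Big(\sum_m\|f_m\|_{2h}^2\Big)^{1/2}\le C'_h\|f\|_2 .
\end{displaymath}

\emph{Uniform distribution.} Put $G_{m,j}=\sum_{k\le j}e_{\lambda_{m,k}}$, for $1\le j\le n_m$. For $x\ne0$, we have $|\E G_{m,j}(x)|\le j/(2R_m|x|_\T)$. Hoeffding's inequality, applied to the real and imaginary parts, gives:
\begin{displaymath}
\P\big(|G_{m,j}(x)-\E G_{m,j}(x)|>6\sqrt{j\log N_m}\,\big)\le4N_m^{-8}.
\end{displaymath}
We use this for all $j$, and for all $x$ which are multiples of $N_m^{-3}$. The derivative of $G_{m,j}-\E G_{m,j}$ is bounded by $8\pi N_m^2$. By the Borel--Cantelli Lemma, we thus have almost surely, for large $m$, all $j$ and all $x\ne0$:
\begin{equation}\label{weyl}
|G_{m,j}(x)|\le\frac j{2R_m|x|_\T}+7\sqrt{j\log N_m}\,.
\end{equation}

Now fix $x\ne0$. The set $\Lambda\cap[1,N]$ consists of the blocks $\Lambda_l$, $l<m$, and of the first $j$ elements of $\Lambda_m$, for some $m$ and $j$. By (\ref{size}) and (\ref{weyl}), the block $\Lambda_l$ contributes $o(n_l)$ to the exponential sum. Since $\log N_m=100\log N_{m-1}=o(n_{m-1})$, the last piece contributes $o(j+n_{m-1})$. The whole sum is therefore $o(|\Lambda\cap[1,N]|)$. \hfill$\square$
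\medskip

\noindent\textbf{Proof of Theorem \ref{A}.}
Take for $n_m$ the largest integer allowed by (\ref{size}). If $2N_m\le N<2N_{m+1}$, then $|\Lambda\cap[1,N]|\ge n_m$ and $\log N\le101\log N_m$. This gives (\ref{big}), which is incompatible with (\ref{mesh}) for every $p<2$. The other assertions are in Theorem~\ref{general}. \hfill$\square$

\section{$p$-Rider sets, with $p>4/3$, which are $UC$-sets}

The construction works for every $p\in\,]1,2[$. Let $\kappa=\frac p{2-p}>1$. We take $n_m=\lfloor(\log N_m)^\kappa\rfloor$, which satisfies (\ref{size}).

A set is \emph{quasi-independent} if it satisfies no non-trivial linear relation with coefficients $0,\pm1$. We shall use the following theorem of Rodr{\'\i}guez-Piazza (\cite{Ro}; \cite{LQR1}, Proposition~1.6): $\Lambda$ is $p$-Rider if and only if there is $\delta>0$ such that each finite $A\subseteq\Lambda$ contains a quasi-independent set with at least $\delta|A|^{1/\kappa}$ elements.

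The sum of all the elements of the blocks $\Lambda_l$, $l<m$, is at most $(2N_{m-1})^2\le H_m$, where $H_m=N_m^{3/100}$. Let us call a set $B\subseteq\Lambda_m$ \emph{free} if $|\sum_{b\in B}\theta_bb|>H_m$ for each non-zero $\theta\in\{0,\pm1\}^B$. A union of free sets taken in distinct blocks is quasi-independent, as one sees by looking at the highest block involved in a relation.

\begin{Lem}\label{free}
Almost surely, for $m$ large enough, every $A\subseteq\Lambda_m$ contains a free set $B$ with $|B|\ge\min\big(|A|/2,\ (\log N_m)/10\big)$.
\end{Lem}

\noindent\textbf{Proof.}
Let $B$ be a maximal free subset of $A$, and $s=|B|$. By maximality, $A\setminus B$ is contained in the set $B^*$ of the integers at distance at most $H_m$ from some $\sum_{b\in B}\theta_bb$, with $\theta_b\in\{0,\pm1\}$. Note that $|B^*|\le3^s(2H_m+1)$.

If the conclusion fails, there are thus an integer $s\le(\log N_m)/10$, a set $B$ of $s$ elements of $\Lambda_m$, and $s+1$ other elements of $\Lambda_m$ lying in $B^*$. Fix the indices of all those elements, and condition on the values of the first $s$ ones. The others are independent, and each one falls in $B^*$ with probability at most $|B^*|/R_m$. For a given $s$, the probability of failure is therefore at most:
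\begin{displaymath}
n_m^{2s+1}\Big(\frac{3^s(2H_m+1)}{R_m}\Big)^{s+1}\le\Big(\frac{n_m^2\,3^s(2H_m+1)}{R_m}\Big)^{s+1}\le N_m^{-(s+1)/4},
\end{displaymath}
because $n_m^2\le N_m^{0.1}$, $3^s\le N_m^{0.11}$ and $2H_m+1\le N_m^{0.04}$. These bounds are summable in $s$ and $m$, and the Borel--Cantelli Lemma ends the proof. \hfill$\square$
\medskip

\noindent\textbf{Proof of Theorem \ref{B}.}
Fix a point of the probability space at which Theorem~\ref{general} and Lemma~\ref{free} hold. Remove from $\Lambda$ the finitely many blocks not covered by the lemma. Properties \textit{b)}, \textit{c)} and \textit{d)} are then satisfied.

Let $A\subseteq\Lambda$ be finite, and $A_m=A\cap\Lambda_m$. Since $|A_m|\le(\log N_m)^\kappa$, the lemma gives a free set $B_m\subseteq A_m$ with $|B_m|\ge|A_m|^{1/\kappa}/10$. The union of the $B_m$ is quasi-independent, and has at least $\sum_m|A_m|^{1/\kappa}/10\ge|A|^{1/\kappa}/10$ elements. So $\Lambda$ is $p$-Rider. Finally, $|\Lambda\cap[1,2N_m]|\ge n_m$, and the mesh condition (\ref{mesh}) shows that $\Lambda$ is not $q$-Rider for $q<p$. \hfill$\square$

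\section{The Walsh system}

We identify an integer smaller than $2^d$ with the vector $a\in\F_2^d$ of its binary digits. The corresponding Walsh function is then the character $\chi_a(x)=(-1)^{\langle a,x\rangle}$ of $\F_2^d$. If $A\subseteq\F_2^d$ carries any total order, we let $U(A)$ be the largest norm of a partial sum operator on the span of the $\chi_a$, $a\in A$, for the supremum norm. This constant does not increase when we pass to a subset, and is not changed by a translation of $A$.

Part \textit{a)} of Theorem~\ref{C} is an immediate consequence of the following result.

\begin{Theo}\label{upper}
For every $K\ge1$, there are $c,C>0$ such that, for $d\ge2$, every ordered set $A\subseteq\F_2^d$ with $U(A)\le K$ satisfies $\log|A|\le C\,d/(\log d)^c$.
\end{Theo}

We shall use the ``approximate duality'' theorem below. Ben-Sasson, Lovett and Ron-Zewi \cite{BLR} deduced it from the polynomial Freiman--Ruzsa conjecture in $\F_2^d$, which was then proved by Gowers, Green, Manners and Tao \cite{GGMT}.

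\begin{Theo}\label{duality}
Let $A,X\subseteq\F_2^d$ be such that the mean of $\chi_a(x)$ over $A\times X$ has modulus at least $2^{-\sqrt d}$. Then there are $A'\subseteq A$ and $X'\subseteq X$, each of relative density at least $2^{-C_1d/\log d}$, such that $\chi_a(x)$ is constant on $A'\times X'$. Here $C_1$ is a numerical constant.
\end{Theo}

As in \cite{BLR}, we use this theorem to lower a dimension step by step. The new point is to play two scales against each other. A coarse scale provides the bias needed in Theorem~\ref{duality}, and a finer one guarantees that the set $X'$ is large.

We need some notation. Let $F\colon\{0,1\}^L\to[-1,1]$. For a word $\sigma$, let $F_\sigma$ be the mean of $F$ over the words with prefix $\sigma$. For $t\in\{0,1\}^L$, let $s_j(t)$ be the word $t|j$ with its last letter changed, and let $\varepsilon_j(t)=2t_j-1$. Thus $\varepsilon_j(t)=1$ if the words with prefix $s_j(t)$ come before $t$, and $\varepsilon_j(t)=-1$ if they come after $t$. For an interval $W\subseteq\{1,\ldots,L\}$, set:
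\begin{displaymath}
H_WF(t)=\frac1{|W|}\sum_{j\in W}\varepsilon_j(t)\,F_{s_j(t)}\,.
\end{displaymath}
This is a dyadic analogue of a truncated Hilbert transform, and the next lemma is the corresponding exponential estimate.

\begin{Lem}\label{hilbert}
For $\eta>0$, the proportion of the words $t$ such that $|H_WF(t)|\ge\eta$ is at most $4\exp(-\eta^2|W|/8)$.
\end{Lem}

\noindent\textbf{Proof.}
Take $t$ at random, and consider the martingale $m_j=F_{t|j}$. We can write $m_j=m_{j-1}+\varepsilon_j\delta_j$, where $\delta_j\in[-1,1]$ depends only on $t|(j-1)$. Then $F_{s_j(t)}=m_{j-1}-\varepsilon_j\delta_j$, so that:
\begin{displaymath}
|W|\,H_WF=\sum_{j\in W}\varepsilon_jm_{j-1}-\sum_{j\in W}\delta_j\,.
\end{displaymath}
By Azuma's inequality, the first sum has modulus at least $\eta|W|/2$ with probability at most $2\exp(-\eta^2|W|/8)$.

For the second one, note that $\cos m_j/\prod_{i\le j}\cos\delta_i$ is a martingale. Since $\cos\delta\le\e^{-\delta^2/2}$ for $|\delta|\le1$, we get $\E\exp\big(\frac12\sum_j\delta_j^2\big)\le1/\cos1\le2$. If $|\sum_W\delta_j|\ge\eta|W|/2$, then $\sum_j\delta_j^2\ge\eta^2|W|/4$, and Markov's inequality gives the same bound again. \hfill$\square$
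\medskip

\noindent\textbf{Proof of Theorem \ref{upper}.}
The constants $c$ and $C$ will depend only on $K$, and we may assume $d$ large. Set:
\begin{displaymath}
\eta=\frac1{6K}\,,\quad M=\lceil12K\rceil,\quad\rho=\big\lceil(\log d)^{1/(M+1)}\big\rceil,\quad\ell_i=\rho^i\Big\lceil\frac d{\log d}\Big\rceil\quad(0\le i\le M).
\end{displaymath}
Note that $\rho\ge2$ and $\ell_M\le Cd/\rho$.
\smallskip

\emph{Claim. Let $d'\le d$, and let $A\subseteq\F_2^{d'}$ be an ordered set with $U(A)\le K$ and $|A|\ge2^{2\ell_M}$. Then, for some $i\ge1$, there is a set $A'\subseteq A$, with $|A'|\ge2^{-C\ell_i}|A|$, which lies in an affine subspace of codimension at least $c\rho\,\ell_i$.}
\smallskip

Discarding at most half of $A$, we may assume that $A=\{a_k\,;\ k\in\{0,1\}^L\}$, in increasing order, with $2\ell_M\le L\le d$. For $x\in\F_2^{d'}$, set $F^x(k)=\chi_{a_k}(x)$. Let $W_1,\ldots,W_M$ be consecutive intervals, starting at $1$, with $|W_i|=\ell_i$. The last element of $W_i$ is at most $2\ell_i$.

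For each word $t$, consider the following polynomial, whose spectrum lies in $A$:
\begin{displaymath}
f_t(x)=\sum_{i=1}^MH_{W_i}F^x(t).
\end{displaymath}
Its coefficients are non-negative before $a_t$ and non-positive after $a_t$, and the sum of their moduli is $M$. If $S$ is the partial sum operator stopping at $a_t$, we thus have $(2Sf_t-f_t)(0)=M$. Hence $\|f_t\|_\infty\ge M/(2K+1)\ge2\eta M$. Choose $x_t$ with $|f_t(x_t)|\ge2\eta M$.

Each of the $M$ terms of $f_t(x_t)$ has modulus at most $1$. So at least $\eta M\ge2$ of them have modulus at least $\eta$. Therefore there are $i<i'$ and $j\in W_i$ such that:
\begin{equation}\label{two}
\big|F^{x_t}_{s_j(t)}\big|\ge\eta\qquad\text{and}\qquad\big|H_{W_{i'}}F^{x_t}(t)\big|\ge\eta .
\end{equation}
By the pigeonhole principle, there is a set $T$ of at least $2^{L-j}/(2Md)$ words $t$ which share the values of $j$ (hence of $i$) and of $i'$, the sign of $F^{x_t}_{s_j(t)}$, and the prefix $t|j$. Let $A_0$ be the set of the $2^{L-j}$ elements $a_k$ such that $k|j$ is the common value of $s_j(t)$, $t\in T$.

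By the first inequality in (\ref{two}), the mean of $\chi_a(x_t)$ over $(a,t)\in A_0\times T$ has modulus at least $\eta$. We apply Theorem~\ref{duality} in $\F_2^{2d}$ to the sets $\{(a,0)\,;\ a\in A_0\}$ and $\{(x_t,t)\,;\ t\in T\}$; the second coordinate only serves to make the points distinct. Since $j\le2\ell_i$, we obtain $A'\subseteq A_0$ and $T'\subseteq T$, each with at least $2^{L-C\ell_i}$ elements, such that $\chi_a(x_t)$ is constant on $A'\times T'$.

By the second inequality in (\ref{two}) and Lemma~\ref{hilbert}, a given point $x$ can be equal to $x_t$ for at most $2^{L+2}\exp(-\eta^2\ell_{i'}/8)$ words $t\in T'$. Since $\ell_{i'}\ge\rho\,\ell_i$ and $\rho$ is large, the number of distinct points $x_t$, $t\in T'$, is at least:
\begin{displaymath}
2^{-C\ell_i-2}\exp(\eta^2\rho\,\ell_i/8)\ge2^{c\rho\,\ell_i}.
\end{displaymath}
These points span a space of dimension at least $c\rho\,\ell_i$, and each of them defines a linear form which is constant on $A'$. This proves the claim.
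\smallskip

We now iterate the claim, each time translating $A'$ and identifying the subspace which contains it with some $\F_2^{d'}$. The codimensions $c\rho\,\ell_i$ add up to at most $d$. So the losses $C\ell_i$ add up to at most $Cd/c\rho$. The process stops on a set with fewer than $2^{2\ell_M}$ elements. Hence $\log_2|A|\le2\ell_M+Cd/c\rho\le C'd/\rho$. \hfill$\square$
\medskip

\noindent\textbf{Proof of Theorem \ref{C}, \textit{b)}.}
Lemma~\ref{cut} is not available here, and we replace it by an extrapolation. Let $L\ge2$, and let $q$ be a power of $2$ with $L^3\le q<2L^3$. To a word $\sigma$ of length $j\le L$, attach the graph $\Gamma_\sigma\subseteq\F_q^2$ of the polynomial $\sum_{l\le j}\sigma_lY^{l-1}$. The graphs of two distinct words of the same length have fewer than $L$ common points.

For $k\in\{0,1\}^L$, let $a_k\in\F_2^{Lq^2}$ be the indicator function of $\bigcup_{j\le L}\{j\}\times\Gamma_{k|j}$. We say that a function of $k$ has \emph{norm} at most $K$ if it can be written $\int\chi_{a_k}\,d\mu$ with $\|\mu\|\le K$. This norm is submultiplicative.

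Fix a word $\sigma$ of length $j$, and let $i(k)=|\Gamma_\sigma\cap\Gamma_{k|j}|$. Then $i(k)=q$ if $k|j=\sigma$, and $i(k)<L$ otherwise. For $y\in\Gamma_\sigma$, let $z_y(k)$ be $-1$ if $y\in\Gamma_{k|j}$, and $1$ if not; this function has norm $1$. So the following functions have norm at most $1$, for $-1\le\theta\le1$:
\begin{displaymath}
1-\frac{2i}q=\frac1q\sum_yz_y\,,\qquad\theta^{\,i}=\prod_y\Big(\frac{1+\theta}2+\frac{1-\theta}2z_y\Big),\qquad\ind_{(i=q)}=\prod_y\frac{1-z_y}2\,\cdot
\end{displaymath}
Markov's inequality gives $|P'(1)|\le L^2\sup_{[-1,1]}|P|$ for every polynomial $P$ of degree less than $L$. There is thus a measure $\nu$ on $[-1,1]$, with $\|\nu\|\le L^2$, such that $\int\theta^{\,i}\,d\nu(\theta)=i$ for $0\le i<L$. The function
\begin{displaymath}
g_\sigma=1-\frac{2i}q+\frac2q\int\theta^{\,i}\,d\nu(\theta)-\frac2q\Big(\int\theta^{\,q}\,d\nu(\theta)\Big)\ind_{(i=q)}
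\end{displaymath}
equals $-1$ if $k|j=\sigma$, and $1$ otherwise. Its norm is at most $1+4L^2/q\le1+4/L$. Consequently, $\prod_{\sigma\in{\mathscr R}(t)}g_\sigma$ has norm at most $\e^4$, and it equals $1$ for $k\le t$ and $-1$ for $k>t$.

Let $\Lambda_L$ be the set of the $2^L$ integers of $[2^{5L^7},2^{5L^7+1}[$ whose binary digits are: a leading $1$, then the letters of $k$, then the coordinates of $a_k$, then zeros. These integers increase with $k$, so $U(\Lambda_L)\le(1+\e^4)/2$. The partial sums of order $2^d$ of a Walsh series are contractions, so $\Lambda=\bigcup_{L\ge2}\Lambda_L$ is a $UC$-set. It has at least $2^L$ elements below $2^{5L^7+1}$, which is the announced growth. \hfill$\square$

\end{document}
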